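# A short proof of the Eisenbud–Ulrich duality theorem for residual intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Eisenbud–Ulrich duality theorem in its full generality, using only prime avoidance, the depth lemma and canonical duality. The same induction proves Ulrich's Cohen–Macaulayness theorem, on which the original proof relies. We then deduce a conjecture of Eisenbud and Ulrich, that duality persists when $G_s$ is weakened to $G_{s-1}$. We also give short proofs of their Jacobian formulas for the complementary module and the socle.

## 1. Introduction

Throughout, $(R,\mathfrak m)$ is a Gorenstein local ring of dimension $d$, and $I$ is a proper ideal of height $g$. Let $s=g+t$ with $t\ge0$. Let $J\subsetneq I$ be generated by $s$ elements, and assume that $K=J:I$ has height at least $s$. Thus $K$ is an *$s$-residual intersection* of $I$. It is *geometric* if $\operatorname{ht}(I+K)>s$. Put
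$$M^0=R/K,\qquad M^u=I^u/JI^{u-1}\quad(u\ge1).$$

We use two conditions on $I$:

- $G_r$: for every prime $P\supset I$ of height less than $r$, the ideal $I_P$ can be generated by $\operatorname{ht}P$ elements.
- $D_n$: $\operatorname{depth}R/I^u\ge d-g-u+1$ for $1\le u\le n$.

The Standard Hypothesis of [EU] is $G_s$ together with $D_t$. The Strong Hypothesis is $G_s$ together with $D_{t+1}$.

For an ideal $\mathfrak a$ of height $c$, write $\omega_{R/\mathfrak a}=\operatorname{Ext}^c_R(R/\mathfrak a,R)$. A pairing $X\times Y\to Z$ is *perfect* if both induced maps $X\to\operatorname{Hom}(Y,Z)$ and $Y\to\operatorname{Hom}(X,Z)$ are bijective.

**Theorem A** (Eisenbud–Ulrich [EU, 2.2, 2.4, 2.5(1)]). *Assume $G_s$ and $D_t$.*

1. *The ideal $K$ has height $s$, and there is an injection $\mu:M^{t+1}\to\omega_{R/K}$ such that, for $1\le u\le t$, both the multiplication*
$$M^u\times M^{t+1-u}\longrightarrow M^{t+1}$$
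*and its composite with $\mu$ are perfect pairings.*
2. *If $D_{t+1}$ holds, then $\mu$ is bijective, the modules $M^0,\dots,M^{t+1}$ are Cohen–Macaulay of dimension $d-s$, and the pairings are perfect for $0\le u\le t+1$.*
3. *If $D_{t+1}$ holds, the truncated graded ring $M^0\oplus\cdots\oplus M^{t+1}$ is Gorenstein. If moreover $K$ is geometric, this ring is the truncated Rees algebra of the ideal $I(R/K)$.*

The map $\mu$ that we construct is the map $\mu_t$ of [EU].

### Previous work

The case $t=0$ is linkage [PS]. The case $t=1$ goes back to van Straten, and Huneke gave a short proof that $I/J$ is then self-dual [EU, 2.1]. Building on [AN, H, HU], Ulrich proved that under the Strong Hypothesis $R/K$ is Cohen–Macaulay with canonical module $M^{t+1}$ [U, 2.9].

The only earlier proof of Theorem A that I know is the one in [EU]. Chardin, Naéliton and Tran [CNT] use residual approximation complexes to prove an analogue for the symmetric powers of $I/J$ when $I$ is strongly Cohen–Macaulay. That analogue can fail under the hypotheses of Theorem A [EU, 6.7]. Bachmann and Wickelgren [BW] give a version of $\mu$ that is independent of choices, and quote [EU] for the perfectness of the pairing.

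The proof in [EU] has five ingredients:

1. Ulrich's theorem and several accompanying lemmas from [U].
2. A separate inductive construction of $\mu$, with a proof that it is injective [EU, 4.1].
3. A reduction to infinite residue field, to $g>0$, and to $d=s$, with an argument that lifts perfectness back from general hyperplane sections [EU, 5.1].
4. The Cohen–Macaulayness of $\operatorname{gr}_I(R)$ on the punctured spectrum, obtained from theorems on sliding depth and approximation complexes.
5. An induction that proves injectivity of the duality maps when $d=s$, followed by a comparison of lengths.

### What is new

Section 2 gives a simpler proof of Theorem A. Its main point is that the dual of $M^u$ can be computed directly, in any dimension, by the elementary formula of Lemma 3. This removes ingredients 3 and 4 and the comparison of lengths. The map $\mu$ becomes an inclusion of submodules. A second use of the same formula gives Ulrich's theorem. No result about residual intersections, Koszul homology or blowup algebras is quoted.

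Several ideas are inherited. Adding one generator at a time, and Lemma 1, go back to [AN]. Lemma 2 is a streamlined form of the depth estimates in [U, 2.7] and [JU]. The double dual in (6) appears in [U, 2.1]. The colon identities (4) are used in [EU] for the injectivity in ingredient 5. All of these are proved here.

Sections 3 and 4 are applications and are not needed for Theorem A. Section 3 proves the following statement. In [EU] it is proved for $t=1$, for regular $R$ with $g=1$, and under a deformation hypothesis. I know of no earlier proof in general.

**Theorem B** (Conjecture 2.3 of [EU]). *Assume $G_{s-1}$ and $D_t$. Then $M^{t+1-u}\cong\operatorname{Hom}_R(M^u,\omega_{R/K})$ for $1\le u\le t$.*

Section 4 reproves the Jacobian theorems [EU, 7.4, 7.8], without Bertini theorems or changes of Noether normalization. The deformation variant [EU, 2.6] and the graded criterion [EU, 7.10] are deduced there from these results by separate arguments, which we do not revisit.

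### Textbook facts

Modules are finitely generated, and $\operatorname{depth}0=\infty$. We write CM for Cohen–Macaulay and MCM for maximal Cohen–Macaulay. We use the following facts from [BH, §§1.2 and 3.3].

**(F1)** The depth lemma for short exact sequences, and the inequality $\operatorname{depth}N\le\dim R/P$ for $P\in\operatorname{Ass}N$.

**(F2)** Let $B$ be a CM local ring with canonical module $\omega$, and write $L^\vee=\operatorname{Hom}_B(L,\omega)$. Then $\omega^\vee=B$. If $L$ is MCM, then $L^\vee$ is MCM, $L^{\vee\vee}=L$, and $\operatorname{Ext}_B^1(L,\omega)=0$. If $a$ is a nonunit and a nonzerodivisor, then $\omega/a\omega=\omega_{B/aB}$. For quotients $B$ of $R$, we make this last identification by the connecting map of $\operatorname{Ext}_R(-,R)$.

**(F3)** If $\mathfrak a\subset R$ has height $c$ and $\mathfrak aN=0$, then $\operatorname{Ext}^c_R(N,R)=\operatorname{Hom}_R(N,\omega_{R/\mathfrak a})$, naturally in $N$. In particular, if $\mathfrak a'\supset\mathfrak a$ also has height $c$, then $\omega_{R/\mathfrak a'}$ is the annihilator of $\mathfrak a'$ in $\omega_{R/\mathfrak a}$.

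## 2. Proof of Theorem A

For elements $a_1,a_2,\dots$ of $J$, write
$$J_j=(a_1,\dots,a_j),\qquad K_j=J_j:I,\qquad B_j=R/K_j,$$
with $J_0=0$. Each $B_j$ is nonzero, because $K_j\subset K$. Call $a_1,\dots,a_i$ *good* if
$$\operatorname{ht}K_j\ge j\quad(0\le j\le i),\qquad \operatorname{ht}(I+K_j)>j\quad(0\le j<i).$$

**Lemma 1.** *If $I$ satisfies $G_r$ with $r\le s$, then $J$ has generators $a_1,\dots,a_s$ such that $a_1,\dots,a_r$ is good.*

*Proof.* We use a form of prime avoidance: given distinct primes $P_1,\dots,P_m$ in the support of a module $N$, some $x\in N$ is nonzero in every $N\otimes k(P_j)$. To see this, let $P_m$ be minimal among these primes. If $x$ works for all but $P_m$, replace it by $x+cy$, where $y$ works for $P_m$ and $c\in\bigcap_{j<m}P_j\setminus P_m$.

Write $\nu_P(N)=\dim_{k(P)}N\otimes k(P)$. Put $e(P)=\operatorname{ht}P$ if $P\supset I$, and $e(P)=\operatorname{ht}P+1$ otherwise. It suffices to choose the $a_i$ successively so that
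$$\nu_{\mathfrak m}(J/J_i)\le s-i,\qquad \nu_P(I/J_i)\le\max\{e(P)-i,0\}\quad\text{whenever }\operatorname{ht}P<r.$$
For $i=0$ this holds by hypothesis.

Given $a_1,\dots,a_i$ with $i<s$, call a prime $P$ of height less than $r$ *critical* if $\nu_P(I/J_i)=e(P)-i>0$. Such a prime is minimal in the closed set $\{Q:\nu_Q(I/J_i)\ge\nu_P(I/J_i)\}$, or in its intersection with $V(I)$. So there are finitely many critical primes. At each of them $I_P=J_P$, because $\operatorname{ht}K\ge s$.

If $J=J_i$, take $a_{i+1}=0$. Otherwise choose $a_{i+1}\in J$ that is nonzero in $(J/J_i)\otimes k(P)$ for $P=\mathfrak m$ and for every critical $P$. The bounds then hold for $i+1$. ∎

Good sequences have the following property.

**(R)** *If $a_1,\dots,a_{j+1}$ is good and $B_j$ is CM of dimension $d-j$, then $a_{j+1}$ is a nonzerodivisor on $B_j$.*

Indeed, an associated prime $P$ of $B_j$ has height $j$ and contains $K_j$, so it contains neither $I$ nor $K_{j+1}$. Since $IK_{j+1}\subset J_j+(a_{j+1})$ and $J_j\subset P$, we get $a_{j+1}\notin P$.

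**Lemma 2.** *Let $a_1,\dots,a_i$ be good, with $\operatorname{ht}(I+K_i)>i$, and put $n=i-g+1$. Assume $D_n$, and assume that $B_j$ is CM of dimension $d-j$ for all $j<i$. Then, for $0\le j\le i$ and $0\le u\le n$,*
$$\operatorname{depth}R/J_jI^u\ge d-i\qquad\text{and}\qquad K_j\cap I^{u+1}=J_jI^u.$$

*Proof.* We use induction on $i\ge0$. Fix $u$ with $0\le u\le n$. We claim that for $j<i$,
$$a_{j+1}(K_j\cap I^u)\subset J_jI^u\qquad\text{and}\qquad\operatorname{depth}I^uB_j\ge d-i+1.$$
For $u=0$ this is clear. For $u\ge1$, the case $i-1$ of the lemma gives $K_j\cap I^u=J_jI^{u-1}$. This proves the inclusion and gives an exact sequence
$$0\to I^uB_j\to R/J_jI^{u-1}\to R/I^u\to0.\tag{1}$$
The middle term has depth at least $d-i+1$ by induction. The last term has depth at least $d-i$ by $D_n$. The claim follows.

For $j<i$ we therefore have maps
$$I^uB_j\xrightarrow{\ a_{j+1}\ }J_{j+1}I^u/J_jI^u\longrightarrow B_j.$$
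The first is surjective, and the composite is injective by (R). Hence
$$J_{j+1}I^u/J_jI^u\cong I^uB_j\qquad\text{and}\qquad K_j\cap J_{j+1}I^u=J_jI^u.\tag{2}$$
So all factors of the chain $0=J_0I^u\subset\cdots\subset J_iI^u$ have depth at least $d-i+1$. This gives $\operatorname{depth}R/J_jI^u\ge d-i$ for $j\le i$.

In particular, each associated prime $P$ of $R/J_iI^u$ has height at most $i$. Since $\operatorname{ht}(I+K_i)>i$, either $I_P=R_P$ or $I_P=(J_i)_P$. In both cases the inclusion $J_iI^u\subset K_i\cap I^{u+1}$ is an equality at $P$. It is therefore an equality in $R$. Descending induction on $j$, using (2), now gives
$$K_j\cap I^{u+1}=K_j\cap K_{j+1}\cap I^{u+1}=K_j\cap J_{j+1}I^u=J_jI^u.\qquad∎$$

In what follows, fractional ideals contain a nonzerodivisor, and their colons are taken in the total ring of quotients. If the canonical module $\omega$ and $L$ are fractional ideals, then multiplication identifies $\omega:L$ with $L^\vee$.

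**Lemma 3.** *Let $B$ be a CM local ring whose canonical module $\omega$ is a fractional ideal, and let $a\in B$ be a nonzerodivisor. Let $aL\subset N\subset L$ be fractional ideals, with $L$ MCM. Then multiplication induces an isomorphism*
$$aN^\vee/aL^\vee\ \xrightarrow{\ \sim\ }\ \operatorname{Hom}_B(L/N,\ \omega/a\omega).$$

*Proof.* Since $\operatorname{Ext}^1_B(L,\omega)=0$, we have $\operatorname{Hom}_B(L,\omega/a\omega)=L^\vee/aL^\vee$. The class of $x\in L^\vee$ kills $N$ exactly when $xN\subset a\omega$, that is, when $x\in aN^\vee$. Finally, $aN^\vee\subset L^\vee$ because $aL\subset N$. ∎

**Proof of Theorem A.** By Lemma 1, $J$ has good generators $a_1,\dots,a_s$. We prove parts 1 and 2, for all good sequences, by induction on $t$. In part 2 the pairings with $u=0$ and $u=t+1$ need no separate argument: they are perfect by (F2) once $R/K$ is CM and $\mu$ is bijective.

A prime containing $J_g$ contains $I$ or $K_g$, so it has height at least $g$. Thus $a_1,\dots,a_g$ is a regular sequence. For $j<g$ it follows that $K_j=J_j$, and that $B_j$ is CM of dimension $d-j$.

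*The case $t=0$.* The ring $S=R/J$ is Gorenstein. Generators of $I$ embed $R/K$ in a direct sum of copies of $S$, so $\operatorname{ht}K=g$. Let $\mu$ be the inclusion
$$I/J\subset(0:_SK)=\omega_{R/K}.$$
If $D_1$ holds, then $0\to I/J\to S\to R/I\to0$ is a sequence of MCM $S$-modules. Dualizing into $S$ shows that $R/K=\operatorname{Hom}_S(I/J,S)$ is MCM. Dualizing again gives $0:_SK=I/J$.

*The case $t\ge1$.* By induction and $D_t$, part 2 holds for each of $K_g,\dots,K_{s-1}$. So $B_j$ is CM of dimension $d-j$ for all $j<s$. Put
$$B=B_{s-1},\qquad \mathfrak b=IB,\qquad a=a_s.$$
By (R), $a$ is a nonzerodivisor on $B$. Lemma 2 with $i=s-1$ gives, for $1\le u\le t+1$,
$$\mathfrak b^u=I^u/J_{s-1}I^{u-1},\qquad\text{and hence}\qquad M^u=\mathfrak b^u/a\mathfrak b^{u-1}.\tag{3}$$
Part 2 for $K_{s-1}$ therefore says that $\omega=\mathfrak b^t$ is a canonical module of $B$, and that
$$\mathfrak b^u\text{ is MCM}\quad\text{and}\quad(\mathfrak b^u)^\vee=\mathfrak b^{t-u}\qquad(0\le u\le t).\tag{4}$$

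Let $\mathfrak k=K/K_{s-1}$. This is the annihilator in $B$ of $M^1=\mathfrak b/aB$. Since $a\in\mathfrak b$, the colon $aB:\mathfrak b$ lies in $B$. Using $B=\omega:\omega$, we get
$$\mathfrak k=aB:\mathfrak b=a(\omega:\omega\mathfrak b)=a(\mathfrak b^{t+1})^\vee.\tag{5}$$
Generators of $\mathfrak b$ embed $R/K=B/\mathfrak k$ in a direct sum of copies of the CM ring $B/aB$. So $\operatorname{ht}K=s$.

Put $W=\mathfrak b^t/a\mathfrak b^t=\omega_{B/aB}$. By (F3), (5) and Lemma 3 with $L=B$ and $N=\mathfrak k$,
$$\omega_{R/K}=\operatorname{Hom}_B(B/\mathfrak k,W)=(\mathfrak b^{t+1})^{\vee\vee}/a\mathfrak b^t.\tag{6}$$
Thus
$$M^{t+1}\subset\omega_{R/K}\subset W.$$
Let $\mu$ be the first of these inclusions.

For $1\le u\le t$, apply Lemma 3 with $L=\mathfrak b^u$ and $N=a\mathfrak b^{u-1}$. By (4), we have $aN^\vee=\mathfrak b^{t+1-u}$ and $aL^\vee=a\mathfrak b^{t-u}$. So multiplication gives an isomorphism
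$$M^{t+1-u}\ \xrightarrow{\ \sim\ }\ \operatorname{Hom}(M^u,W).$$
This map factors through the submodules
$$\operatorname{Hom}(M^u,M^{t+1})\subset\operatorname{Hom}(M^u,\omega_{R/K})\subset\operatorname{Hom}(M^u,W),$$
so all three are equal. The range of $u$ is symmetric under $u\mapsto t+1-u$, and part 1 follows.

Now assume $D_{t+1}$. By (3), the sequence (1) is exact for $j=s-1$ and $u=t+1$. Its middle term has depth at least $d-s+1$ by Lemma 2, and its last term has depth at least $d-s$. So $\mathfrak b^{t+1}$ is MCM over $B$. Then $\mu$ is bijective by (6), and $\mathfrak k$ is MCM by (5). Each of $M^0,\dots,M^{t+1}$ is now a quotient of an MCM $B$-module by an MCM submodule, so it has depth at least $d-s$. This proves part 2 and completes the induction.

*Part 3.* The local ring $\mathcal M=\bigoplus_{u=0}^{t+1}M^u$ is finite and MCM over $M^0$. Its canonical module is therefore $\operatorname{Hom}_{M^0}(\mathcal M,M^{t+1})$. By part 2, this $\mathcal M$-module is freely generated by the projection onto $M^{t+1}$. So $\mathcal M$ is Gorenstein. If $K$ is geometric, Lemma 2 with $i=s$ gives $M^u=I^u(R/K)$ for $u\le t+1$. ∎

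**Remark.** Our map $\mu$ starts from the inclusion of $I/J_g$ in its double annihilator. Each step passes from $\omega_B$ to $I\omega_B/a\omega_B\subset\omega_{B/aB}$. This is the recursion that defines $\mu_t$ in [EU, 4.1], so the two maps agree for the same generators.

## 3. Proof of Theorem B

As in Huneke's proof for $t=1$, we dualize multiplication by the last generator.

We may assume $t\ge1$. By Lemma 1, choose generators of $J$ such that $a_1,\dots,a_{s-1}$ is good. Put $N^0=B=B_{s-1}$ and $N^u=I^u/J_{s-1}I^{u-1}$ for $u\ge1$. Theorem A(2) applies to $K_{s-1}$. So $B$ is CM of dimension $d-s+1$, the modules $N^0,\dots,N^t$ are MCM over $B$, and multiplication gives perfect pairings
$$N^u\times N^{t-u}\to N^t\cong\omega_B.$$

Consider the maps
$$N^0\xrightarrow{a_s}N^1\xrightarrow{a_s}\cdots\xrightarrow{a_s}N^t.$$
Their cokernels are $M^1,\dots,M^t$. Let $P$ be a minimal prime of $K_{s-1}$. It has height $s-1$, so it does not contain $K$, and all the maps are surjective at $P$. The two end terms localize to $B_P$ and $\omega_{B_P}$, which have the same finite length. So all the maps are bijective at $P$.

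Since the $N^u$ are MCM, they have no other associated primes. Hence the maps are injective, and we have exact sequences
$$0\to N^{u-1}\xrightarrow{a_s}N^u\to M^u\to0\qquad(1\le u\le t).$$
In particular, $M^1\ne0$ has depth at least $d-s$, so $\operatorname{ht}K=s$.

By (F3), $\operatorname{Ext}^{s-1}_R(N^u,R)=N^{t-u}$ for $0\le u\le t$. Also $\operatorname{Ext}^s_R(N^u,R)=0$, because $N^u$ is CM of codimension $s-1$. The long exact sequence of $\operatorname{Ext}_R(-,R)$ therefore contains
$$N^{t-u}\xrightarrow{a_s}N^{t+1-u}\to\operatorname{Ext}^s_R(M^u,R)\to0.$$
The first map is $a_s$ because the pairings are given by multiplication. Hence
$$M^{t+1-u}\cong\operatorname{Ext}^s_R(M^u,R)=\operatorname{Hom}_R(M^u,\omega_{R/K}).\qquad∎$$

## 4. The Jacobian formulas

Now let $R=k[[x_1,\dots,x_d]]$ for a field $k$. Put
$$A=k[[x_{s+1},\dots,x_d]],\qquad \Delta=\det(\partial a_i/\partial x_j)_{1\le i,j\le s}.$$

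**Theorem C** (cf. [EU, 7.4, 7.8]). *Assume $G_s$, and let $a_1,\dots,a_s$ be good generators of $J$.*

1. *Assume $D_{t+1}$, that $K$ is geometric, and that $T=R/K$ is finite over $A$. Then $T$ is free over $A$, and there is a $T$-linear isomorphism $\operatorname{Hom}_A(T,A)\to I^{t+1}T$ that sends $\operatorname{Tr}_{T/A}$ to $\Delta$.*
2. *Assume $D_t$, $s=d$ and $\operatorname{char}k=0$. Then $\Delta+p\in I^{t+1}$ for some $p\in J_{d-1}$. For every such $p$, the class of $\Delta+p$ generates the socle of $I^{t+1}/JI^t$.*

The general generators used in [EU] are good. If in part 1 the ring $T$ is reduced and $\operatorname{char}k=0$, then the complementary module is defined by $\operatorname{Hom}_A(T,A)=\mathfrak C(T/A)\operatorname{Tr}_{T/A}$. Part 1 then gives their formula $I^{t+1}T=\Delta\,\mathfrak C(T/A)$.

Let $T$ be any quotient of $R$ in which elements $a_1,\dots,a_s$ vanish. Map the Koszul complex of these elements to a free resolution of $T$, and dualize. This gives a natural map
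$$\kappa:\operatorname{Ext}^s_R(T,R)\to R/(a_1,\dots,a_s)\to T.$$
The next lemma is the determinant argument of Tate [MR, Appendix] and Scheja–Storch [SS]. It does not require $T$ to be a complete intersection.

**Lemma 4.** *If $T\neq0$ is finite and free over $A$, there is an identification $\operatorname{Ext}^s_R(T,R)=\operatorname{Hom}_A(T,A)$ under which $\kappa(\operatorname{Tr}_{T/A})=\Delta$.*

*Proof.* Let $E=R\otimes_AT$, and put $y_j=x_j\otimes1-1\otimes x_j$ for $j\le s$. Then $E=T[[y_1,\dots,y_s]]$, and $(y)$ is the kernel of the multiplication map $m:E\to T$. So the Koszul complex of $y$ over $E$ is an $R$-free resolution of $T$. It gives
$$\operatorname{Ext}^s_R(T,R)=\big(R\otimes_A\operatorname{Hom}_A(T,A)\big)\otimes_E E/(y)=\operatorname{Hom}_A(T,A).$$

Write $a_i\otimes1=\sum_j\theta_{ij}y_j$, and let $\Theta=\det(\theta_{ij})$. Differentiating gives $m(\theta_{ij})=\partial a_i/\partial x_j$, so $m(\Theta)=\Delta$. The exterior powers of $(\theta_{ij})$ give the comparison map between the two Koszul complexes. Hence $\kappa(\varphi)$ is the image of $(1\otimes\varphi)(\Theta)$ in $T$.

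In particular, $\kappa(\operatorname{Tr}_{T/A})$ is the trace of multiplication by $\Theta$ on $T\otimes_AT$, viewed as a free module over the first factor. In this ring $y_j\Theta=0$ by Cramer's rule. So multiplication by $\Theta$ is the map $e\mapsto m(e)\Theta$, whose trace is $m(\Theta)=\Delta$. ∎

**Proof of Theorem C(1).** By Theorem A, $T$ is CM of dimension $d-s$, hence free over $A$, and $\mu:I^{t+1}T\to\operatorname{Ext}^s_R(T,R)$ is bijective. By Lemma 4, it suffices to show that $\kappa\mu$ is, up to sign, the inclusion $I^{t+1}T\subset T$.

We may check this at each associated prime $P$ of $T$. Such a prime does not contain $I$, because $K$ is geometric. So $(B_j)_P=R_P/(a_1,\dots,a_j)$ for all $j$, and $a_1,\dots,a_s$ is a regular sequence in $R_P$. By construction, $\mu_P(1)$ is the image of $1\in\operatorname{Hom}(R_P,R_P)$ under the successive connecting maps for $a_1,\dots,a_s$. The Koszul complex is the iterated mapping cone of these elements. So $\kappa_P\mu_P(1)=\pm1$, with a sign that depends only on $s$. ∎

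**Proof of Theorem C(2).** Let $C$ be a nonzero Artinian quotient of $R$. The trace $\operatorname{Tr}_{C/k}$ is nonzero, since $\operatorname{char}k=0$, and it vanishes on the maximal ideal. So it generates the one-dimensional socle of $\operatorname{Hom}_k(C,k)$.

If $t=0$, apply Lemma 4 to the complete intersection $R/J$, for which $\kappa$ is bijective. Then $\Delta$ generates the socle of $R/J$, and hence that of its nonzero submodule $I/J$. This proves the assertion for $t=0$.

Let $t\ge1$, and use the notation $B=B_{d-1}$, $\mathfrak b$, $a=a_d$ and $W$ of Section 2. View $B=B[[z]]/(a-z)$ as a quotient of $R'=R[[z]]$. It is finite and free over $k[[z]]$. The isomorphism $\mathfrak b^t\cong\omega_B$, followed by the connecting map for $a-z$, gives an isomorphism $\mathfrak b^t\cong\operatorname{Ext}^d_{R'}(B,R')$.

Take $\kappa$ for the sequence $a_1,\dots,a_{d-1},a-z$ in $R'$. The Jacobian determinant of this sequence with respect to $x_1,\dots,x_d$ is $\Delta$. Since $K_{d-1}$ is geometric, the local computation in part 1 shows that the composite
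$$\mathfrak b^t\cong\operatorname{Ext}^d_{R'}(B,R')\xrightarrow{\ \kappa\ }B$$
is the inclusion up to sign. Lemma 4 therefore gives an isomorphism $\operatorname{Hom}_{k[[z]]}(B,k[[z]])\cong\mathfrak b^t$ that sends the trace to $\Delta$. Reducing modulo $z$, we get
$$\operatorname{Hom}_k(B/aB,k)\cong W,\qquad\operatorname{Tr}\mapsto\Delta.$$
So the class of $\Delta$ generates the one-dimensional socle of $W$.

Since $s=d$, condition $D_{t+1}$ follows from $D_t$. So $M^{t+1}=\omega_{R/K}$ is a nonzero submodule of $W$, and it contains the socle. Thus $\Delta+p\in I^{t+1}$ for some $p\in K_{d-1}$, and every such element $\Delta+p$ generates the socle of $M^{t+1}$.

It remains to show that $p\in J_{d-1}$. By $D_1$ and $G_d$, at each associated prime $P$ of $R/I$ the ideal $I_P$ has $g<d$ generators. By the product rule, the Jacobian matrix modulo $I_P$ factors through a free module of rank $g$. So $\Delta\in I_P$ for all such $P$, and hence $\Delta\in I$. Lemma 2 now gives $p\in I\cap K_{d-1}=J_{d-1}$. ∎
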